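\documentclass[a4paper,10pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title[Prescribed Degrees via a Random Walk]{A Random Walk Proof of the Limit Laws\\ for Planar Maps with Prescribed Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Collet, Drmota and Klausner determined the asymptotic number of rooted planar maps with vertex degrees in an arbitrary set $D$, and showed that the degree counts satisfy a central limit theorem in $\ell^2$. We give a short proof of their theorem. The number of maps with a given degree profile is an explicit multiple of the probability that a random walk visits this profile. The classical local limit theorem then yields the enumeration, the moments and the Gaussian limit together, and tightness follows from Baire's theorem. The same argument covers all sets $D$, as well as weighted maps.
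\end{abstract}

\maketitle

\section{Introduction and Results}

A \emph{planar map} is a connected multigraph (loops are allowed) drawn on the sphere without crossings, up to orientation-preserving homeomorphism. All our maps have at least one edge. A map is \emph{rooted} if it carries a distinguished oriented edge, and \emph{pointed} if it carries a distinguished vertex. By Tutte's census~\cite{Tutte}, the number of rooted maps with $n$ edges is of order $n^{-5/2}12^n$. Collet, Drmota and Klausner~\cite{CDK} proved that the exponent $-5/2$ survives every non-trivial restriction on the degrees, and that the degree counts are jointly Gaussian in the limit. Our aim is a simpler proof of this result.

\begin{theorem}\label{Th1}
Let $D\not\subseteq\{1,2\}$ be a finite or infinite set of positive integers, and let $M_{D,n}$ be the number of rooted planar maps with $n$ edges whose vertex degrees all lie in $D$. Put $\overline d=\frac12\gcd D$ if all elements of $D$ are even, and $\overline d=\gcd D$ otherwise. As $n\to\infty$ through the multiples of $\overline d$,
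\begin{equation}\label{eqcount}
M_{D,n}\sim c_D\,n^{-5/2}\rho_D^{-n}
\end{equation}
with constants $c_D,\rho_D>0$.

Let $X_n^{(d)}$ be the number of vertices of degree $d\in D$ in a uniformly chosen map of this kind, and ${\bf X}_n=(X_n^{(d)})_{d\in D}$. Then $\E X_n^{(d)}/n\to\mu_d>0$ and $\V X_n^{(d)}/n\to\sigma_d^2$, and
\[
{\bf Z}_n=\frac{{\bf X}_n-\E{\bf X}_n}{\sqrt n}
\]
converges weakly in $\ell^2$ to a centred Gaussian vector. Moreover $\sigma_d>0$ unless $D=\{d\}$, in which case $X_n^{(d)}$ is deterministic.
\end{theorem}

This is \cite[Theorem 1.1]{CDK}, with the last sentence added and with one correction. In~\cite{CDK} the period $\overline d$ is taken to be $1$ whenever $D$ has an odd element. That has to be amended when $\gcd D$ is odd and larger than $1$: the degrees sum to $2n$, so $M_{D,n}=0$ unless $\overline d$ divides $n$. Cubic maps are an example. By duality we may replace vertex degrees by face degrees, and we do so in all proofs.

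Before~\cite{CDK}, formula~\eqref{eqcount} had been obtained for even degrees by Bender and Canfield~\cite{BC}. Central limit theorems were available for unrestricted Eulerian maps~\cite{DGM} and, one degree at a time, for unrestricted maps~\cite{DP}. Recent work treats other classes of maps~\cite{DS} and pattern counts~\cite{Hainzl}.

The proof in~\cite{CDK} starts from the mobiles of Bouttier, Di Francesco and Guitter~\cite{BDG}. It uses the singular expansions of positive systems of equations, their analytic continuation and integration, and singularity analysis with parameters. For infinite $D$ it also needs the theory of~\cite{DGM} for functions of infinitely many variables, with a tightness criterion consisting of eleven conditions on derivatives. We start from the same bijection but need none of this analysis. Instead we show that the number of rooted maps with $n$ edges, $k+2\ge3$ vertices and $y_d$ faces of degree $d$ is exactly
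\[
\frac{2n\,\rho_D^{-n}}{k(k+1)(k+2)}\;\PP(S_k=y),
\]
where $S_k$ is a sum of $k$ independent, identically distributed vectors. The local limit theorem turns the sum of these numbers into a Riemann sum for a Gaussian integral. Apart from the bijection, only textbook theorems are used.

Several ingredients have a history. The logarithm in Proposition~\ref{Proexact} is familiar from the enumeration of maps with two marked vertices, see \cite[Section 2.4]{BDG} and~\cite{BFG}. For even degrees that proposition amounts to Tutte's slicings formula~\cite{Slicings}, of which~\cite{BGM} gives a different extension to odd degrees. As in~\cite{CDK}, the critical point is kept inside the domain of convergence by the divergence of derivatives at the boundary. Eliminating all but one type of vertex from a multitype tree is a device used by Miermont~\cite{Miermont} and Stephenson~\cite{Stephenson}. Stufler~\cite{Stufler} combines it with multivariate local limit theorems, and his work is the closest to ours in method. Local limit theorems are also a classical route to degree counts in random trees~\cite{Kolchin,Thevenin}. Finally, our tightness argument imitates the usual proof of the uniform boundedness principle.

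Changing one inequality in the proof gives a weighted version.

\begin{theorem}\label{Th2}
Let $q_d\ge0$ be weights with support $D\not\subseteq\{1,2\}$, and suppose that $\sum q_ds^d$ has radius of convergence $s_0>0$. If $s_0<\infty$, assume that $\sum\sqrt d\,q_ds_0^d=\infty$. Then Theorem~\ref{Th1} remains true when maps are counted and sampled with the weight $\prod_v q_{\deg v}$.
\end{theorem}

This includes the weights $q_d=\Theta(d^a)$, $a\ge-\frac32$, of \cite[Theorem 1.2]{CDK}. The extension to higher genus discussed in that paper is not considered here.

\bigskip

Section~\ref{sec2} derives the exact formula from the mobile bijection. In Section~\ref{sec3} we construct the random walk and prove~\eqref{eqcount}, in a form that contains all finite-dimensional limit laws. Section~\ref{sec4} completes the proofs of both theorems.

\section{Planar Mobiles}\label{sec2}

For a finitely supported integer vector $y=(y_d)_{d\in D}$ put
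\[
|y|=\sum_d y_d,\qquad e(y)=\frac12\sum_d d\,y_d,\qquad \kappa(y)=e(y)-|y|,\qquad x^y=\prod_d x_d^{y_d}.
\]
A map has \emph{profile} $y$ if it has $y_d$ faces of degree $d$ for each $d\in D$ and no other faces. It then has $e(y)$ edges and, by Euler's formula, $\kappa(y)+2$ vertices. Let $N(y)$ be the number of rooted maps with profile $y$, and let
\[
M=\sum_y N(y)\,t^{\kappa(y)+2}x^y .
\]
All series in this section are formal.

\begin{definition}
A \emph{mobile} is a plane tree with black and white vertices in which no two white vertices are adjacent, and in which every black vertex carries, in its corners, as many \emph{legs} as it has white neighbours. The \emph{degree} of a black vertex counts both its edges and its legs. A \emph{rooted} mobile has a distinguished oriented edge.
\end{definition}

\begin{theorem}[Bouttier, Di Francesco and Guitter]\label{ThBDG}
Rooted pointed planar maps are in bijection with rooted mobiles. Faces of degree $d$ correspond to black vertices of degree $d$, and the vertices other than the pointed one correspond to white vertices.
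\end{theorem}

See \cite[Section 4]{BDG}, or the account in \cite[Section 2.2]{BG}, where the legs appear as the up-steps of a lattice path around each black vertex.

\subsection{Mobile Counting}

Give weight $t$ to a white vertex and $x_d$ to a black vertex of degree $d\in D$. Cutting an edge splits a mobile into two pieces. Let $R$ count the pieces in which the cut edge ends at a white vertex. Let $L$ and $C$ count those in which it ends at a black vertex whose lost neighbour was black or white, respectively.

Going around a black vertex, record a leg by $u$, a black child by $L$ and a white child by $R/u$. With $P=u+L+R/u$ and
\[
A(L,R)=\sum_{d\in D}x_d\,[u^0]P^{d-1},\qquad C(L,R)=\sum_{d\in D}x_d\,[u^1]P^{d-1},
\]
the condition on the legs gives $L=A(L,R)$ and $C=C(L,R)$. A white vertex carries an arbitrary sequence of pieces counted by $C$. Cutting the root edge shows that rooted mobiles are counted by $L^2+2RC$. Thus we have the classical equations
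\begin{equation}\label{eqsys}
L=A(L,R),\qquad R=t+R\,C(L,R),\qquad \partial_tM=L^2+2(R-t).
\end{equation}

Since $P$ is invariant under $u\mapsto R/u$, we have $R\,[u^1]P^j=[u^{-1}]P^j$. Hence the partial derivatives of $A$ with respect to $L,R$ are $\alpha,\beta$, and those of $RC$ are $R\beta,\alpha$, where
\[
\alpha=\sum_{d\in D,\,d\ge2}x_d(d-1)[u^0]P^{d-2},\qquad
\beta=\sum_{d\in D,\,d\ge2}x_d(d-1)[u^1]P^{d-2}.
\]
Let $\vartheta=t\partial_t+\sum_d x_d\partial_{x_d}$ be the operator that multiplies each monomial by its total degree. Applying $\partial_t$ and $\vartheta$ to the first two equations of~\eqref{eqsys} gives
\begin{align}
L_t&=\alpha L_t+\beta R_t, & R_t&=1+R\beta L_t+\alpha R_t,\label{eqdt}\\
\vartheta L&=L+\alpha\,\vartheta L+\beta\,\vartheta R, & \vartheta R&=R+R\beta\,\vartheta L+\alpha\,\vartheta R.\label{eqdz}
\end{align}

\subsection{An Exact Formula}

Define series $f(w)$ and $\phi(w)$ in $w$ and the $x_d$ by
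\[
f(w)=A(f(w),w),\qquad \phi(w)=\frac1{1-C(f(w),w)}.
\]
The first equation has a unique solution, which is the coefficientwise increasing limit of the iteration $f\mapsto A(f,w)$ started at $0$. So both series have non-negative coefficients, and
\begin{equation}\label{eqlag}
L=f(R),\qquad R=t\,\phi(R).
\end{equation}
Assign degree $1$ to $L$, degree $2$ to $t,w,R$, and degree $2-d$ to $x_d$. All the defining equations are then homogeneous, and $\phi$ has degree $0$. Hence every monomial of $\phi$ has the form $w^{\kappa(y)}x^y$.

\begin{proposition}\label{Proexact}
If $e(y)=n$ and $\kappa(y)=k$ are positive integers, then
\[
N(y)=\frac{2n}{k(k+1)(k+2)}\,[w^kx^y]\,\phi(w)^k .
\]
\end{proposition}

\begin{proof}
Multiply the two equations~\eqref{eqdz} by $RL_t$ and $R_t$, add them, and use~\eqref{eqdt}:
\[
RL_t\,\vartheta L+R_t\,\vartheta R=R(LL_t+R_t)+RL_t\,\vartheta L+(R_t-1)\,\vartheta R .
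\]
Thus $\vartheta R/R=LL_t+R_t$, and by~\eqref{eqsys} and~\eqref{eqlag}
\[
\partial_t^2M=2(LL_t+R_t-1)=2\vartheta\log(R/t)=2\vartheta\log\phi(R).
\]
Lagrange inversion gives
\[
[t^k]\log\phi(R)=\frac1k[w^{k-1}]\,\phi'(w)\phi(w)^{k-1}=\frac1k[w^k]\,\phi(w)^k .
\]
Now compare the coefficients of $t^kx^y$, a monomial of total degree $k+|y|=n$.
\end{proof}

For example, $D=\{3\}$ gives $\phi=(1-8x_3^2w)^{-1/2}$, and we recover the numbers $4,32,336,\dots$ of rooted triangulations.

\section{Asymptotic Enumeration}\label{sec3}

\subsection{The Random Walk}

We want to normalise the coefficients of $\phi$ to a probability distribution under which $\kappa$ has mean $1$. Write $f(z,w)$ and $\phi(z,w)$ for the series obtained by setting $x_d=z$ for all $d\in D$. By homogeneity, this substitution produces finite coefficients in $f$, $\phi$, $L$ and $R$.

\begin{lemma}\label{Lecrit}
There are $\rho,\tau>0$ such that $f$ and $\phi$ converge in a neighbourhood of $(\rho,\tau)$ and
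\[
\rho\,\phi(\rho,\tau)=\tau,\qquad \rho\,\phi_w(\rho,\tau)=1 .
\]
\end{lemma}

\begin{proof}
Set also $t=z$, so that $\vartheta=z\,d/dz$. Let $s_0\in\{1,\infty\}$ be the radius of convergence of $\sum_{d\in D}s^d$. Rescaling $u$ by $\sqrt R$ turns $P$ into $L+\sqrt R\,(u+1/u)$. Hence $A$ and $C$ converge at non-negative arguments with
\[
s:=L+2\sqrt R<s_0 .
\]
By the implicit function theorem, $L(z)$ and $R(z)$ converge near $0$. Let $\rho$ be the smaller of their radii of convergence.

For $0<z<\rho$, the equations~\eqref{eqdz}, all of whose terms are non-negative, hold numerically. They combine to
\[
\vartheta s=L+\sqrt R+(\alpha+\beta\sqrt R)\,\vartheta s ,
\]
so $\alpha+\beta\sqrt R<1$. Using $\binom i{\lfloor i/2\rfloor}\ge 2^i/(i+1)$ we obtain
\begin{equation}\label{eqkey}
\begin{aligned}
1>\alpha+\beta\sqrt R
&=z\sum_{d\in D,\,d\ge2}(d-1)\sum_{i=0}^{d-2}\binom{d-2}{i}\binom{i}{\lfloor i/2\rfloor}L^{d-2-i}R^{i/2}\\
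&\ge z\sum_{d\in D,\,d\ge2}s^{d-2}.
\end{aligned}
\end{equation}
Now $D$ contains some $d\ge3$, and $s\ge2\sqrt z$. Letting $z\uparrow\rho$ in~\eqref{eqkey}, we see that $\rho$, $\lambda=L(\rho)$ and $\tau=R(\rho)$ are finite, that $\lambda+2\sqrt\tau<s_0$, and that $\alpha+\beta\sqrt\tau\le1$ at $z=\rho$. In particular $A$ and $C$ converge near $(\lambda,\tau)$. By monotone convergence, $f(\rho,\tau)=\lambda$ and $\rho\phi(\rho,\tau)=\tau$.

If $\lambda=0$, then $f$ vanishes identically. If $\lambda>0$, then $\beta>0$ and hence $\alpha<1$ at $z=\rho$. For a small $\varepsilon>0$, the inequality $A(\lambda+\varepsilon,w)<\lambda+\varepsilon$ therefore holds at $(z,w)=(\rho,\tau)$, and so at all real points nearby. At such points the iteration defining $f$ stays below $\lambda+\varepsilon$. In either case $f$ converges near $(\rho,\tau)$. So does $\phi$, because $C(\lambda,\tau)=1-\rho/\tau<1$.

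Finally, suppose that $\rho\phi_w(\rho,\tau)\ne1$. The implicit function theorem, applied to $R=z\phi(z,R)$, then continues $R$ and $L=f(z,R)$ analytically to $z=\rho$. This contradicts Pringsheim's theorem, according to which a series with non-negative coefficients is singular at its radius of convergence.
\end{proof}

By Lemma~\ref{Lecrit}, the formula
\[
\PP(Y=y)=\rho^{|y|+1}\tau^{\kappa(y)-1}\,[w^{\kappa(y)}x^y]\,\phi(w)
\]
defines a random vector $Y\ge0$ with $\E\kappa(Y)=1$, and $e(Y)=\kappa(Y)+|Y|$ has finite moments of all orders. Let $S_k$ be the sum of $k$ independent copies of $Y$. Proposition~\ref{Proexact} becomes
\begin{equation}\label{eqwalk}
\rho^nN(y)=\frac{2n}{k(k+1)(k+2)}\,\PP(S_k=y),\qquad n=e(y),\quad k=\kappa(y)\ge1 .
\end{equation}
We need to know the lattice on which the walk moves, and that the maps with $k\le0$ are negligible.

\begin{lemma}\label{Lelattice}
{\rm(a)} The support of $Y$ contains $0$ and generates the group $G$ of finitely supported integer vectors $y$ with $e(y)\in\Z$. Moreover $e(G)=\overline d\,\Z$.

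{\rm(b)} For some $\rho_1>\rho$, the sum of $N(y)$ over $e(y)=n$, $\kappa(y)\le0$ is $\bigo(\rho_1^{-n})$.
\end{lemma}

\begin{proof}
(a) The support contains $0$ because $\phi$ has constant term $1$, and it lies in $G$ because $\kappa(Y)$ is an integer. Let $\delta_d$ denote the unit vectors. The group $G$ is generated by the $\delta_d$ with $d$ even and the $\delta_d+\delta_{d'}$ with $d,d'$ odd (possibly equal).

The series $C$ contains the monomial $x_bL^\ell R^j$ whenever $\ell+2j=b-2$, and $f$ contains $x_dw^{(d-1)/2}$ for odd $d$. So the support contains $\delta_b+\delta_{d_1}+\dots+\delta_{d_\ell}$ whenever $b\in D$, the $d_i\in D$ are odd, and $b-2-\ell$ is even and non-negative. Taking $\ell=0$ gives the generators of the first kind. For the second kind fix $b\ge3$ in $D$, and write $\delta_d+\delta_{d'}$ as $(\delta_b+\delta_d+\delta_{d'})-\delta_b$ if $b$ is even, and as $(\delta_b+\delta_d)+(\delta_b+\delta_{d'})-2\delta_b$ if $b$ is odd. Finally, $e(G)=\Z\cap\frac12(\gcd D)\Z=\overline d\,\Z$.

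(b) The maps in question have one or two vertices, and $n+1$ or $n$ faces. They are counted by the coefficients of $t^0$ and $t^1$ in $\partial_tM=f(z,R)^2+2(R-t)$, where $z$ marks faces. As $R=t\phi(z,0)+\bigo(t^2)$, these coefficients are polynomials in $f(z,0)$, $f_w(z,0)$ and $\phi(z,0)$. By Lemma~\ref{Lecrit} they converge at some $z=\rho_1>\rho$.
\end{proof}

We put
\[
m=\E\,e(Y),\qquad \mu=(\mu_d)_{d\in D}=\E Y/m .
\]
Since $2\delta_d\in G$, part (a) shows that $\mu_d>0$ for every $d\in D$.

\subsection{Summation over Profiles}

Call a linear form $a(y)=\sum_d a_dy_d$ \emph{tame} if the $a_d$ are integers of at most polynomial growth. Then $|a(y)|$ is bounded by a polynomial in $e(y)$ for $y\ge0$, so $a(Y)$ has finite moments of all orders. Fix finitely many tame forms $a^{(1)},\dots,a^{(j)}$ and let
\[
\pi=(e,\kappa,a^{(1)},\dots,a^{(j)}),\qquad \Lambda=\pi(G)\subseteq\Z^{j+2}.
\]
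Let $V$ be the real span of $\Lambda$, let $r=\dim V$, and let $V_0=\{\xi\in V:\xi_1=0\}$.

The support of $\pi Y$ contains $0$ and generates $\Lambda$. For any such lattice vector with finite variance, the local limit theorem \cite[Theorem 22.1]{BR} states that
\begin{equation}\label{eqllt}
\sup_{v\in\Lambda}\bigl|k^{r/2}\,\PP(\pi S_k=v)-\gamma(h)\bigr|\longrightarrow0,
\qquad h=\frac{v-k\,\E\pi Y}{\sqrt k}.
\end{equation}
Here $\gamma$ is the density of the (non-degenerate) centred Gaussian law on $V$ with the covariance of $\pi Y$, volume being normalised so that $\Lambda$ has covolume $1$. We also have the standard bound, for each $p>0$ and uniformly in $k\ge1$ and $v$,
\begin{equation}\label{eqtail}
k^{r/2}\,\PP(\pi S_k=v)=\bigo\bigl((1+\|h\|)^{-p}\bigr).
\end{equation}
Indeed, split the sum into halves of $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$ terms. If $\pi S_k=v$, one half deviates from its mean by at least $\|h\|\sqrt k/2$. Its $p$th central moment is $\bigo(k^{p/2})$, so this has probability $\bigo((1+\|h\|)^{-p})$. Given that half, the other must take one prescribed value, which has probability $\bigo(k^{-r/2})$ by~\eqref{eqllt}.

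\begin{proposition}\label{Promain}
There are a constant $c>0$ and a centred Gaussian vector $\Xi$ with support $V_0$ such that, for every continuous function $F$ on $V_0$ of at most polynomial growth,
\[
n^{5/2}\rho^n\sum_{e(y)=n}N(y)\,F\Bigl(\frac{\pi y-n\,\pi\mu}{\sqrt n}\Bigr)\longrightarrow c\,\E F(\Xi)
\]
as $n\to\infty$ through the multiples of $\overline d$.
\end{proposition}

\begin{proof}
The values of $F$ in the sum are bounded by a power of $n$, so by Lemma~\ref{Lelattice}(b) we may discard the profiles with $\kappa(y)\le0$. Group the others according to $v=\pi y=(n,k,\dots)$, and write
\[
v=n\nu+\sqrt n\,\xi,\qquad\text{where }\nu=\pi\mu=(1,1/m,\dots)\in V .
\]
By Lemma~\ref{Lelattice}(a), $\Lambda$ has points with first coordinate $n$. As $v$ runs through them, $\xi$ runs through a translate of $n^{-1/2}(\Lambda\cap V_0)$, and $\Lambda\cap V_0$ is a lattice of full rank $r-1$ in $V_0$. By~\eqref{eqwalk} our sum becomes
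\begin{equation}\label{eqriemann}
n^{-(r-1)/2}\sum_\xi W_n(\xi)F(\xi),\qquad
W_n(\xi)=\frac{2n^{3+r/2}}{k(k+1)(k+2)}\,\PP(\pi S_k=v),
\end{equation}
where $W_n(\xi)$ is read as $0$ unless $1\le k\le n$.

We have $k=n/m+\sqrt n\,\xi_2$ and $\E\pi Y=m\nu$. Hence the vector $h$ in~\eqref{eqllt} is
\[
h=\sqrt{n/k}\;T\xi,\qquad T\xi=\xi-m\xi_2\nu .
\]
The linear map $T$ is injective on $V_0$, because $\xi=T\xi-(T\xi)_1\nu$. For bounded $\xi$ we have $n/k\to m$, so~\eqref{eqllt} gives, uniformly on bounded sets,
\[
W_n(\xi)=2m^{3+r/2}\,\gamma(\sqrt m\,T\xi)+o(1).
\]
The main term is a positive multiple of a centred Gaussian density on $V_0$.

To dominate the sum, let $1\le k\le n$. Then $\|h\|\ge\|T\xi\|$, which is at least a constant times $\|\xi\|$. Moreover either $n/k\le2m$, or else $|\xi_2|\ge\sqrt n/(2m)$ and so $n/k\le n\le4m^2\xi_2^2$. Thus~\eqref{eqtail} gives, for every $p$ and uniformly in $n$,
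\[
W_n(\xi)=\bigo\bigl((n/k)^{3+r/2}(1+\|h\|)^{-p}\bigr)=\bigo\bigl((1+\|\xi\|)^{6+r-p}\bigr).
\]
The Riemann sums~\eqref{eqriemann} therefore converge to a fixed positive multiple of $\int_{V_0}\gamma(\sqrt m\,T\xi)F(\xi)\,d\xi$. (If $r=1$, both the sum and the integral are an evaluation at $\xi=0$.)
\end{proof}

Taking $F=1$ proves~\eqref{eqcount}, with $\rho_D=\rho$ and $c_D=c$. In particular $c$ does not depend on $\pi$.

\section{Central Limit Theorem}\label{sec4}

From now on $n$ ranges over the integers with $M_{D,n}>0$. Dividing the limit in Proposition~\ref{Promain} by its special case $F=1$, we find that $\pi({\bf X}_n-n\mu)/\sqrt n$ converges to $\Xi$ in law and with all moments. Since $\Xi$ is centred, $\E\,\pi{\bf X}_n=n\,\pi\mu+o(\sqrt n)$, and consequently
\begin{equation}\label{eqfd}
\pi{\bf Z}_n\longrightarrow\Xi\quad\text{in law and with all moments.}
\end{equation}
The coordinates $y\mapsto y_d$ are tame. This proves the assertions on means and variances, and shows that the finite-dimensional marginals of ${\bf Z}_n$ have centred Gaussian limits. If $D$ contains some $d'\ne d$, then $\pi(d'\delta_d-d\,\delta_{d'})\in V_0$. So the coordinate $y_d$ does not vanish on the support of $\Xi$, and $\sigma_d>0$.

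Tightness needs no further information about maps.

\begin{lemma}\label{Letight}
There is a constant $K$ such that $\E(Z_n^{(d)})^2\le Kd^{-4}$ for all $n$ and all $d\in D$.
\end{lemma}

\begin{proof}
Regard the subsets of $D$ as the points of the compact space $\{0,1\}^D$, and for $i\ge1$ let
\[
\mathcal K_i=\Bigl\{I\subseteq D:\ \Bigl\|\sum_{d\in I}d^2Z_n^{(d)}\Bigr\|_{L^2}\le i\ \text{ for all }n\Bigr\}.
\]
These sets are closed, because $Z_n^{(d)}=0$ for $d>2n$. They cover the space by~\eqref{eqfd}, because each form $\sum_{d\in I}d^2y_d$ is tame. By Baire's theorem some $\mathcal K_i$ has an interior point $I$. For all but finitely many $d$, both $I\cup\{d\}$ and $I\setminus\{d\}$ then lie in $\mathcal K_i$, and subtraction gives $\|d^2Z_n^{(d)}\|_{L^2}\le2i$ for all $n$. Each of the remaining $d$ is covered by~\eqref{eqfd}.
\end{proof}

By the lemma, $\E\sum_d d^2(Z_n^{(d)})^2$ is bounded in $n$. The sets $\{\zeta:\sum_d d^2\zeta_d^2\le b\}$ are compact in $\ell^2$, so $({\bf Z}_n)$ is tight by Markov's inequality. A law on $\ell^2$ is determined by its finite-dimensional marginals, and it is centred Gaussian if they are. Prokhorov's theorem now completes the proof of Theorem~\ref{Th1}.\qed

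\subsection{Weighted Maps}

To prove Theorem~\ref{Th2}, replace $x_d$ by $q_dx_d$ in Section~\ref{sec2}, so that $N(y)$ becomes the total weight of the maps with profile $y$. In Lemma~\ref{Lecrit} take $s_0$ as in the theorem, and use the sharper bound $\binom i{\lfloor i/2\rfloor}\ge2^i/(2\sqrt{i+1})$. Then~\eqref{eqkey} becomes
\[
1>\alpha+\beta\sqrt R\ge\frac z2\sum_{d\ge2}q_d\sqrt{d-1}\,s^{d-2}.
\]
By hypothesis this again forces $\rho,\lambda,\tau<\infty$ and $\lambda+2\sqrt\tau<s_0$. The rest of the proof uses only that $q_d>0$ for $d\in D$.\qed

\subsection{Mean and Covariance}

The proof also identifies the constants. We have seen that $\mu=\E Y/m$. The map $T$ sends $V_0$ onto $\{h\in V:h_2=0\}$, so $\sqrt m\,T\Xi$ has the Gaussian law $\gamma$ conditioned on $h_2=0$. Put $\widehat Y=Y-e(Y)\mu$. From $\Xi=T\Xi-(T\Xi)_1\nu$ we obtain the limiting covariances
\[
\sigma_{d,d'}=\frac1m\left(\E\bigl[\widehat Y_d\widehat Y_{d'}\bigr]-\frac{\E\bigl[\widehat Y_d\,\kappa(Y)\bigr]\;\E\bigl[\widehat Y_{d'}\,\kappa(Y)\bigr]}{\V\kappa(Y)}\right).
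\]

\end{document}
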